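\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[Supports of weight modules]{Supports of weight modules of direct limit Lie algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of I.~Dimitrov and I.~Penkov which
describes the support of an arbitrary irreducible weight module over a root
reductive direct limit Lie algebra. Parabolic induction is not used. The proof
rests on one observation: any two weights of the module are opposite corners
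of a box whose edges are roots and all of whose corners are weights. The
existence of the shadow then follows from Dickson's lemma, and the description
of the support follows by maximizing a linear function. We also correct the
original statement in three places.

Key words (2020 MSC): Primary 17B10; Secondary 17B65.
\end{abstract}
\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of I.~Dimitrov and
I.~Penkov, \cite[Theorem 8]{DP}. The theorem concerns an irreducible weight
module $M$, with weight spaces of any dimension, over a root reductive direct
limit Lie algebra such as $A(\infty)$, $B(\infty)$, $C(\infty)$ or $D(\infty)$.
It says that $\supp M$ is an increasing union of explicit sets $K^{\lambda_n}$
built from the shadow of $M$, and that the tail of the sequence
$\{\lambda_n\}$, up to a natural equivalence, characterizes $\supp M$.
The existence and structure of the shadow, \cite[Theorems 2 and 3]{DP}, are
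needed even to state this, and we prove them too. All numbers refer to the
arXiv version of \cite{DP}.

The proof in \cite{DP} is a passage to the limit from finite rank. It relies on
the parabolic induction theorem of S.~Fernando, \cite{Fe}, and V.~Futorny,
\cite{Fu}, in the form given by I.~Dimitrov, O.~Mathieu and I.~Penkov,
\cite{DMP}, where the shadow was introduced. It also uses the resulting
description and convexity of supports in finite rank, a lemma of I.~Penkov and
V.~Serganova, \cite{PS}, and a finiteness argument for the hyperplanes which
bound these supports. We know of no other proof. Later work, such as that of
D.~Grantcharov and I.~Penkov, \cite{GP}, and of L.~Calixto, \cite{Ca}, treats
the special class of bounded modules.

We use none of these results. Take a shortest monomial in root vectors which
carries a given weight vector to a non-zero vector of a prescribed weight. Its
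factors can be applied in any order, so every subsum of its roots leads to a
weight of $M$. The rest is combinatorics of these subsums. Besides
$sl(2)$-theory, we quote only the list of locally finite root systems, the set
of weights of a finite-dimensional irreducible module, and the lemmas of
Dickson and Farkas.

Several ingredients have precedents. Reordering a monomial modulo shorter ones
is the usual Poincar\'e--Birkhoff--Witt device. Cutting monomials into pieces
from a finite list is familiar from the study of the centralizer of a Cartan
subalgebra, see D.~Britten and F.~Lemire, \cite{BL}, and \cite{Fe}. Reading off a
parabolic subalgebra from the cone of unbounded directions goes back to
\cite{Fe} and \cite{DMP}, and the irreducible quotient in
Proposition~\ref{P2}(i) is borrowed from \cite{DP}. Chains of weights, and
formulas like the one for $K^\lambda$, have been studied for highest weight
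modules by A.~Khare, \cite{Kh}, and G.~Krishna Teja, \cite{T}.

The statement in \cite{DP} needs three corrections, justified by the examples
in the Appendix. First, the Weyl group orbit in the definition of $K^\lambda$
must be replaced by the lattice points of its convex hull. Second, the
criterion for two supports to coincide must include equality of the shadows.
Third, $\lambda_n$ is defined in \cite{DP} through a formula for the $n$-th
finite rank slice of $\supp M$, \cite[Lemma 3]{DP}. This formula is false for
$D(\infty)$, and for badly chosen direct systems in other types. We prove it for
the standard direct systems whenever there is no component $D(\infty)$, and we
prove the theorem for the sequence of \cite{DP} whenever that sequence exists.
We also give a second choice of sequence, for which all assertions of the
theorem hold without any restriction. That choice is less natural, since it
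depends on an auxiliary numbering of weights.

The sections are as follows.

1. Generalities on roots and saturated sets.

2. Boxes in the support.

3. Existence and structure of the shadow.

4. Description of the support.

Appendix. Why the corrections are needed.

\section{Generalities on roots and saturated sets}

We work over $\C$, and $\Z_+$ contains $0$. The spans of a set $X$ with
coefficients in $\Z$, $\Z_+$, $\R$ are written $\Z X$, $\Z_+X$, $\R X$.

Let $\fg$ be a {\it root reductive direct limit Lie algebra}. This means that
$\fg$ is the direct limit of finite-dimensional reductive Lie algebras
$\fg_n$, with Cartan subalgebras $\fh_n$, along homomorphisms which send $\fh_n$
into $\fh_{n+1}$ and root spaces into root spaces. Replacing each $\fg_n$ by its
image, we have $\fg=\cup_n\fg_n$ and $\fh=\cup_n\fh_n$. The set of roots
$\Delta\subset\fh^*$ is the increasing union of the root systems $\Delta_n$ of
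the $\fg_n$. For $\alpha\in\Delta$ we fix a root vector $e_\alpha$, and we write
$h_\alpha$ for the coroot and $s_\alpha$ for the reflection. Let
$U=\oplus_\gamma U^\gamma$ be the weight decomposition of $U(\fg)$.

By the classification of locally finite root systems, \cite[\S\S3, 8]{LN},
$\Delta$ is a direct sum of irreducible components, each of which is finite or
is one of the following (here $i\neq j$ are positive integers):
\[
\begin{array}{ll}
A(\infty)=\{\vep_i-\vep_j\}, & B(\infty)=\{\pm\vep_i,\ \pm\vep_i\pm\vep_j\},\\[2pt]
C(\infty)=\{\pm2\vep_i,\ \pm\vep_i\pm\vep_j\},\quad & D(\infty)=\{\pm\vep_i\pm\vep_j\}.
\end{array}
\]
Call a finite set $\Psi\subset\Delta$ {\it standard} if its intersection with
each component is empty, or is a whole finite component, or consists of all
roots of an infinite component whose indices lie in a given finite set of at
least two elements. Standard sets exhaust $\Delta$, so every $\fg$ can be
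presented with all $\Delta_n$ standard. The usual presentations of the four
algebras above are of this kind.

Let $\Phi\subset\Delta$. A weight $\mu\in\fh^*$ is {\it $\Phi$-integral} if
$\mu(h_\alpha)\in\Z$ for all $\alpha\in\Phi$. A set $Y$ of such weights is
{\it $\Phi$-saturated} if $\mu-k\alpha\in Y$ whenever $\mu\in Y$,
$\alpha\in\Phi$ and $k$ is an integer between $0$ and $\mu(h_\alpha)$. Such a set
is stable under the reflections $s_\alpha$, $\alpha\in\Phi$. Unions of saturated
sets are saturated. So are sums, because an integer between $0$ and $a+b$ is the
sum of an integer between $0$ and $a$ and an integer between $0$ and $b$.

Let now $\Phi$ be a finite root system with positive roots $P$ and Weyl group
$W_\Phi$. For a $\Phi$-integral weight $\lambda$ put
\[
C_\Phi^\lambda:=\conv(W_\Phi\lambda)\cap(\lambda+\Z\Phi).
\]
This is the set of weights of the finite-dimensional irreducible module with
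extremal weight $\lambda$. We use two classical facts, see
\cite[13.4, 21.3]{H} and \cite[Proposition 11.3]{K}:
\begin{enumerate}
\item[(C1)] $C_\Phi^\lambda$ is the smallest $\Phi$-saturated set containing
$\lambda$.
\item[(C2)] If $\lambda$ is dominant, then
$C_\Phi^\lambda=\{\mu\mid W_\Phi\mu\subset\lambda-\Z_+P\}$.
\end{enumerate}
Finally, Dickson's lemma, \cite{D}, says that every infinite sequence
$a_1,a_2,\ldots$ in $\Z_+^d$ has two terms with $i<j$ and $a_i\leq a_j$ in every
coordinate. Farkas' lemma says that a vector outside a finitely generated real
cone admits a linear function which is positive on the vector and non-positive
on the cone.

\section{Boxes in the support}

From now on $M=\oplus_\lambda M^\lambda$ is an irreducible weight $\fg$-module
and $S:=\supp M=\{\lambda\mid M^\lambda\neq0\}$. For $\lambda\in S$,
irreducibility gives $M^{\lambda+\gamma}=U^\gamma M^\lambda$. In particular
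$S\subset\lambda+\Z\Delta$.

Let $Y\subset\fh^*$. A {\it box in $Y$ from $\lambda$ to $\mu$} is a finite family
$\beta_1,\ldots,\beta_m\in\Z\Delta$ of {\it edges}, with repetitions allowed,
such that $\mu=\lambda+\beta_1+\cdots+\beta_m$ and
\[
\lambda+\sum_{i\in J}\beta_i\in Y\quad\text{for every }J\subset\{1,\ldots,m\}.
\]
Deleting some edges leaves a box in $Y$ which starts at $\lambda$. Replacing two
edges by their sum leaves a box in $Y$ from $\lambda$ to $\mu$.

\begin{Lem}\label{L1}
Let $L$ be an irreducible weight module over $\fg$ or over $\fg_n+\fh$. Any two
weights $\lambda,\mu$ of $L$ are joined by a box in $\supp L$ whose edges lie in
$\Delta$ or in $\Delta_n$, respectively.
\end{Lem}

{\it Proof.} Fix $0\neq v\in L^\lambda$. The space $L^\mu$ is spanned by vectors
$e_{\beta_1}\cdots e_{\beta_m}v$ with $\sum\beta_i=\mu-\lambda$. Choose a non-zero
one with $m$ minimal. Interchanging two adjacent factors changes it by a
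multiple of a vector of the same kind with fewer factors, and that vector is
zero. So the factors can be applied in any order. Applying those with $i\in J$
first, we obtain a non-zero vector of weight $\lambda+\sum_{i\in J}\beta_i$.
\qed

\begin{Lem}\label{L2}
Let $\alpha\in\Delta$. If $\lambda\in S$ and $\lambda+k\alpha\in S$ for some integer
$k\geq1$, then $\lambda+\alpha\in S$.
\end{Lem}

{\it Proof.} Under the adjoint action of the copy of $sl(2)$ attached to
$\alpha$, the space $\oplus_{j\in\Z}U^{j\alpha}$ is a sum of finite-dimensional
modules. Hence $U^{j\alpha}=[e_\alpha,U^{(j-1)\alpha}]$ for $j\geq1$. If
$M^{\lambda+\alpha}=0$, then $e_\alpha M^\lambda=0$, so
$M^{\lambda+j\alpha}=U^{j\alpha}M^\lambda\subset e_\alpha M^{\lambda+(j-1)\alpha}$.
By induction $M^{\lambda+j\alpha}=0$ for all $j\geq1$.
\qed

\medskip
The next lemma is our only tool for dealing with infinite rank. For a standard
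set $\Psi$, let $\widetilde\Psi$ be the finite set obtained by adjoining the
vectors $\pm2\vep_i$, for all $\vep_i$ which occur in $\Psi$ and belong to a
component of type $D(\infty)$.

\begin{Lem}\label{L3}
Let $\Psi$ be standard, and let $\lambda,\mu\in S$ with $\mu-\lambda\in\R\Psi$. Then
there is a box in $S$ from $\lambda$ to $\mu$ with edges in $\widetilde\Psi$.
\end{Lem}

{\it Proof.} Start with the box of Lemma~\ref{L1} and treat the components of
$\Delta$ separately. In a component which does not meet $\Psi$ the edges add up
to zero, and we delete them. In a finite component which meets $\Psi$ they
already lie in $\Psi$.

In an infinite component, every edge $\sum c_i\vep_i$ satisfies $\sum|c_i|\leq2$.
Whenever two edges have coefficients of opposite signs at some $\vep_i$, replace
them by their sum. This preserves the inequality, since $2+2-2=2$. When the
process stops, no cancellation is left, so the edges involve only those $\vep_i$
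which occur in $\mu-\lambda$. Delete the zero edges. By the inequality, the
remaining ones lie in $\Psi$, except possibly for edges $\pm2\vep_i$ in types
$B(\infty)$ and $D(\infty)$. In type $B(\infty)$, Lemma~\ref{L2} allows us to replace
an edge $\pm2\vep_i$ by two edges $\pm\vep_i$.
\qed

\section{Existence and structure of the shadow}

For $\lambda\in S$ and $\alpha\in\Delta$ put
$m_\alpha^\lambda:=\{q\in\R\mid\lambda+q\alpha\in S\}$. This is a subset of $\Z$,
because $\R\alpha\cap\Z\Delta=\Z\alpha$.

\begin{The}\label{T1}
If $m_\alpha^\mu$ is unbounded from above for one $\mu\in S$, then
$S+\alpha\subset S$. In particular, the boundedness of $m_\alpha^\lambda$ from above
or from below does not depend on $\lambda\in S$.
\end{The}

{\it Proof.} Let $\lambda\in S$, and choose a standard $\Psi$ with
$\alpha,\,\mu-\lambda\in\R\Psi$. For each of the infinitely many $k\geq0$ in
$m_\alpha^\mu$, Lemma~\ref{L3} gives a box $B_k$ from $\lambda$ to $\mu+k\alpha$ with
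edges in the finite set $\widetilde\Psi$. Apply Dickson's lemma to the
multiplicities of the edges. We find $k<l$ such that $B_k$ is a subfamily of
$B_l$. The other edges of $B_l$ add up to $(l-k)\alpha$, so
$\lambda+(l-k)\alpha\in S$. By Lemma~\ref{L2}, $\lambda+\alpha\in S$.
\qed

\medskip
The {\it shadow} of $M$ is therefore well-defined. It is the partition
\[
\Delta=\Delta^F\sqcup\Delta^I\sqcup\Delta^+\sqcup\Delta^-
\]
according to whether $m_\alpha^\lambda$ is bounded on both sides, on neither side,
only from above, or only from below. It depends only on $S$. We have
$\Delta^F=-\Delta^F$, $\Delta^I=-\Delta^I$ and $\Delta^-=-\Delta^+$. Put
$\Delta_n^F:=\Delta^F\cap\Delta_n$, and similarly for the other parts, and put
\[
\Gamma:=\Z\Delta^I+\Z_+\Delta^-,\qquad \Gamma_n:=\Z\Delta_n^I+\Z_+\Delta_n^-.
\]
Theorem~\ref{T1} gives $S+\Gamma\subset S$. Consequently,
\begin{equation}\label{e1}
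\text{a root with a positive multiple in $\Gamma$ lies in }\Delta^I\cup\Delta^-.
\end{equation}

For $\alpha\in\Delta^F$ the vectors $e_{\pm\alpha}$ act locally nilpotently on $M$.
By $sl(2)$-theory, $S$ is $\Delta^F$-saturated. For the same reason, the support
of any $(\fg_n+\fh)$-subquotient of $M$ is $\Delta_n^F$-saturated. The group $W^F$
generated by the $s_\alpha$ with $\alpha\in\Delta^F$ thus preserves $S$, and hence
each part of the shadow. In particular $\Delta_n^F$ is a root system. We denote
its Weyl group by $W_n^F$.

\begin{Pro}\label{P1}
{\rm (i)} $\Delta^F$ is orthogonal to $\Delta^I$.

{\rm (ii)} For each $n$ there is a linear function $\varphi$ on $\R\Delta_n$ which
is positive on $\Delta_n^+$, negative on $\Delta_n^-$, and zero on
$\Delta_n^F\cup\Delta_n^I$.

{\rm (iii)} $\Gamma_n\cap\Z\Delta_n^F=0$, and $\Gamma_n$ is $\Delta_n^F$-saturated.
\end{Pro}

{\it Proof.} (i) For $\alpha\in\Delta^F$ and $\beta\in\Delta^I$ we have
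$\beta(h_\alpha)\alpha=\beta-s_\alpha\beta\in\Z\Delta^I$. By (\ref{e1}),
$\beta(h_\alpha)=0$.

(ii) A root $\alpha\in\Delta_n^+$ is not in the real cone generated by
$\Delta_n^I\cup\Delta_n^-$. Otherwise it would be a non-negative rational
combination of these roots, contrary to (\ref{e1}). By Farkas' lemma there is a
linear function which is positive at $\alpha$ and non-positive on that cone. It
vanishes on $\Delta_n^I$ and is non-negative on $\Delta_n^+$. Add these functions
over all $\alpha\in\Delta_n^+$ and average over $W_n^F$. The result is positive on
$\Delta_n^+$ and zero on $\Delta_n^I$. Being $W_n^F$-invariant, it is also zero on
$\Delta_n^F$.

(iii) An element of $\Gamma_n\cap\Z\Delta_n^F$ is killed by $\varphi$. It therefore
lies in $\Z\Delta_n^I$, and is zero by (i). Next, $\Delta_n^I$ is
$\Delta_n^F$-saturated by (i). So is $\Delta_n^-$, since root strings are unbroken
and $\varphi$ is constant along them in the directions $\Delta_n^F$. Now take sums
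and unions.
\qed

\medskip
This also recovers \cite[Theorem 3]{DP}. Indeed, $\fh$ and the root spaces for
$\Delta\setminus\Delta^-$ span a subspace $\fp_M$ which meets each $\fg_n$ in the
parabolic subalgebra defined by $\varphi\geq0$. The roots of its reductive part
split into the orthogonal systems $\Delta_n^F$ and $\Delta_n^I$.

For use below, choose any system $P_n$ of positive roots in $\Delta_n^F$ and put
$N_n:=\Delta_n^+\cup P_n$. Then $\Delta_n=N_n\sqcup\Delta_n^I\sqcup(-N_n)$. For large
$t>0$, the linear function
$\eta(\gamma):=t\varphi(\gamma)+\sum_{\alpha\in P_n}\gamma(h_\alpha)$ on $\R\Delta_n$
satisfies
\begin{equation}\label{e2}
\eta>0\ \text{ on }N_n,\qquad \eta=0\ \text{ on }\Delta_n^I.
\end{equation}

\section{Description of the support}

For a $\Delta^F$-integral weight $\lambda$, write $C_n^\lambda$ for
$C^\lambda_{\Delta_n^F}$ and put
\[
K_n^\lambda:=C_n^\lambda+\Gamma_n,\qquad
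K^\lambda:=\bigcup_nK_n^\lambda
=\bigl(\conv(W^F\lambda)\cap(\lambda+\Z\Delta^F)\bigr)+\Z\Delta^I+\Z_+\Delta^-.
\]
Write $\lambda\sim\mu$ if $w\lambda-\mu\in\Z\Delta^I$ for some $w\in W^F$. This is an
equivalence relation, since $W^F$ fixes $\Delta^I$ pointwise. Let $p(\lambda)$ be
the class of $\lambda$. Both $K^\lambda$ and $p(\lambda)$ depend on $M$ only through
its shadow.

\begin{Lem}\label{L4}
Let $\lambda$ and $\mu$ be $\Delta^F$-integral.

{\rm (i)} If $\lambda\in S$, then $K^\lambda\subset S$.

{\rm (ii)} If $\mu\in K^\lambda$, then $K^\mu\subset K^\lambda$.

{\rm (iii)} $K^\lambda=K^\mu$ if and only if $p(\lambda)=p(\mu)$.
\end{Lem}

{\it Proof.} Each of the sets $S$ and $K_n^\lambda$ is $\Delta_n^F$-saturated and
stable under adding $\Gamma_n$. For $K_n^\lambda$ this follows from
Proposition~\ref{P1}(iii). By (C1), such a set contains $K_n^\mu$ as soon as it
contains $\mu$. Letting $n$ grow, we obtain (i) and (ii).

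The ``if'' part of (iii) is clear from the definition. Conversely, suppose that
$K^\lambda=K^\mu$, and choose $n$ with $\mu\in K_n^\lambda$ and $\lambda\in K_n^\mu$.
These two relations survive when $\lambda$ and $\mu$ are replaced by
$W_n^F$-conjugates, so we may assume that both weights are $P_n$-dominant. By
(C2), both $\lambda-\mu$ and $\mu-\lambda$ lie in $\Z_+N_n+\Z\Delta_n^I$. Then
(\ref{e2}) forces $\lambda-\mu\in\Z\Delta_n^I$.
\qed

\medskip
The following lemma takes the place of parabolic induction.

\begin{Lem}\label{L5}
Let $Y\subset S$ be non-empty and $W_n^F$-stable. Assume that any two points of
$Y$ are joined by a box in $Y$ with edges in $\Delta_n$. Then there is $\nu\in Y$
such that $Y\subset K_n^\nu$ and $\nu+\alpha\notin Y$ for all $\alpha\in N_n$.
\end{Lem}

{\it Proof.} Fix $\lambda\in Y$. A root $\alpha\in N_n$ occurs at most
$\max m_\alpha^\lambda<\infty$ times in a box in $Y$ starting at $\lambda$. So only
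finitely many such boxes have all their edges in $N_n$. Among their endpoints,
choose $\nu$ with $\eta(\nu-\lambda)$ maximal. By (\ref{e2}), deleting the edges
outside $N_n$ from a box with edges in $\Delta_n$ does not decrease the value of
$\eta$ on the sum of the edges. Hence $\nu$ maximizes $\eta(\,\cdot-\lambda)$ on all
of $Y$. In particular, $\nu+\alpha\notin Y$ for $\alpha\in N_n$.

Let $\mu\in Y$, and take a box in $Y$ from $\nu$ to $\mu$ with edges in $\Delta_n$.
No edge lies in $N_n$, so all edges lie in $(-P_n)\cup\Delta_n^I\cup\Delta_n^-$.
Adding to $\nu$ only the edges in $-P_n$, we obtain a point $\mu'$ with
\[
\mu'\in Y\cap(\nu-\Z_+P_n),\qquad \mu-\mu'\in\Gamma_n.
\]
Put $Z:=Y\cap(\nu+\Z\Delta_n^F)$. What we have just shown gives
$Y\subset Z+\Gamma_n$. If $\mu\in Z$, then $\mu-\mu'\in\Gamma_n\cap\Z\Delta_n^F=0$, so
$Z\subset\nu-\Z_+P_n$. Since $Z$ is $W_n^F$-stable and contains $\nu$, the weight
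$\nu$ is dominant, and $Z\subset C_n^\nu$ by (C2). Therefore $Y\subset K_n^\nu$.
\qed

\medskip
For $\lambda\in S$, consider the {\it slices}
$S_n(\lambda):=S\cap(\lambda+\R\Delta_n)$.

\begin{Pro}\label{P2}
{\rm (i)} For any $\lambda,\mu\in S$ there is $\nu\in S$ with $\lambda,\mu\in K^\nu$.

{\rm (ii)} Assume that $\Delta_n$ is standard and that $\Delta$ has no component of
type $D(\infty)$. Then for every $\lambda\in S$ there is $\nu\in S$ with
$S_n(\lambda)=K_n^\nu$ and $\nu+\alpha\notin S$ for all $\alpha\in N_n$.
\end{Pro}

{\it Proof.} (i) Take $0\neq v\in M^\lambda$ and $u,u'\in U$ with
$0\neq uv\in M^\mu$ and $u'uv=v$. Choose $n$ such that $u,u'\in U(\fg_n+\fh)$. Let
$L$ be an irreducible quotient of the cyclic module $U(\fg_n+\fh)v$. The image
of $v$ in $L$ is non-zero, and hence so is the image of $uv$. Thus
$Y:=\supp L$ contains $\lambda$ and $\mu$. It is $\Delta_n^F$-saturated, and by
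Lemma~\ref{L1} it satisfies the hypotheses of Lemma~\ref{L5}.

(ii) Here $\widetilde{\Delta}_n=\Delta_n$. By Lemma~\ref{L3}, we can apply
Lemma~\ref{L5} to $Y=S_n(\lambda)$. It gives $\nu\in Y$ with $Y\subset K_n^\nu$ and
$\nu+\alpha\notin Y$, hence $\nu+\alpha\notin S$, for $\alpha\in N_n$. The inclusion
$K_n^\nu\subset Y$ follows from Lemma~\ref{L4}(i).
\qed

\medskip
We now attach to $M$ and $\lambda\in S$ a sequence $\{\lambda_n\}$ in $S$, by either
of two rules.

\smallskip
(A) {\it Choose $\lambda_n\in S$ with $S_n(\lambda)=K_n^{\lambda_n}$.} This is the rule
of \cite{DP}. By Proposition~\ref{P2}(ii), it applies to all $M$ and $\lambda$ when
the $\Delta_n$ are standard and $\Delta$ has no component $D(\infty)$. The last
condition in that proposition is the normalization of $\lambda_n$ by a Borel
subalgebra of $\fp_M$ used in \cite{DP}, read inside $\Delta_n$.

\smallskip
(B) Fix once and for all a numbering of each coset of the countable group
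$\Z\Delta$ in $\fh^*$. List the elements $\mu_1,\mu_2,\ldots$ of $S$ in the induced
order, repeating the last one if $S$ is finite. {\it Put $\lambda_1:=\mu_1$, and
let $\lambda_n$ be the first $\nu\in S$ with $\lambda_{n-1},\mu_n\in K^\nu$.} By
Proposition~\ref{P2}(i), this rule always applies.

\begin{The}\label{T2}
Let $\fg$ be any root reductive direct limit Lie algebra, $M$ any irreducible
weight $\fg$-module, and $\lambda\in\supp M$. Let the sequences below all be
obtained by rule {\rm (A)}, when it applies, or all by rule {\rm (B)}.

{\rm (i)} $K^{\lambda_1}\subset K^{\lambda_2}\subset\ldots$ and
$\supp M=\bigcup_nK^{\lambda_n}$.

{\rm (ii)} The classes $p(\lambda_n)$ are determined by $\supp M$ and $\lambda$. If
$\{\lambda_n'\}$ is attached to another weight $\lambda'$ of $M$, then
$p(\lambda_n)=p(\lambda_n')$ for all large $n$.

{\rm (iii)} Let $\hat M$ be a second irreducible weight module, with sequence
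$\{\hat\lambda_n\}$. Then $\supp M=\supp\hat M$ if and only if $M$ and $\hat M$ have
the same shadow and $p(\lambda_n)=p(\hat\lambda_n)$ for all large $n$.
\end{The}

{\it Proof.} (i) Under both rules $\lambda_n\in K^{\lambda_{n+1}}$. For (A) this
holds because $\lambda_n\in S_n(\lambda)\subset S_{n+1}(\lambda)$. Under both rules
every element of $S$ lies in some $K^{\lambda_n}$. Now apply Lemma~\ref{L4}(i)
and~(ii).

(ii) Under (B) the sequence depends only on $S$. Under (A), if
$K_n^\nu=S_n(\lambda)=K_n^{\nu'}$, then $\nu\in K^{\nu'}$ and $\nu'\in K^\nu$. So
$p(\nu)=p(\nu')$ by Lemma~\ref{L4}(ii) and~(iii). It remains to note that
$S_n(\lambda)=S_n(\lambda')$ as soon as $\lambda-\lambda'\in\Z\Delta_n$.

(iii) Equal supports have equal shadows, so the ``only if'' part follows from
(ii). Conversely, the stated conditions give $K^{\lambda_n}=K^{\hat\lambda_n}$ for
large $n$, by Lemma~\ref{L4}(iii). The supports then coincide by (i).
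\qed

\section*{Appendix. Why the corrections are needed}

Nothing in this Appendix is used in the proofs above.

\smallskip
{\bf Example 1.} Let $\fg=sl(2)$. For the adjoint module,
$\Delta=\Delta^F=\{\pm\alpha\}$ and $S=\{-\alpha,0,\alpha\}$. This is not an increasing
union of $W^F$-orbits, so the convex hull in $K^\lambda$ cannot be omitted.

Next let $\lambda(h_\alpha)\notin\Z$. The irreducible modules with highest weight
$\lambda$ and with lowest weight $\lambda$ have different supports. For both of
them $\sim$ is equality and rule (A) gives $\lambda_n=\lambda$. So the shadows must
be compared in Theorem~\ref{T2}(iii).

\smallskip
For the next two examples, fix a system of positive roots in $\Delta$ and a
weight $\lambda$ with $\lambda(h_\alpha)\notin\Z$ for all roots $\alpha$. Let $M$ be the
irreducible module with highest weight $\lambda$. By $sl(2)$-theory,
$\lambda-k\alpha\in S$ for all positive roots $\alpha$ and all $k\geq0$. So $\Delta^+$
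is the set of positive roots, $\Delta^F=\Delta^I=\emptyset$, and
$S=\lambda-\Z_+\Delta^+$. An equality $S_n(\lambda)=K_n^\nu=\nu-\Z_+\Delta_n^+$ forces
$\nu=\lambda$, and hence
\begin{equation}\label{e3}
\Z_+\Delta^+\cap\R\Delta_n=\Z_+\Delta_n^+.
\end{equation}

{\bf Example 2.} Let $\Delta=D(\infty)$, with positive roots $\vep_i\pm\vep_j$ for
$i<j$. Let $\Delta_n$, $n\geq2$, be the standard set with indices $1,\ldots,n$. The
vector
\[
2\vep_n=(\vep_n+\vep_{n+1})+(\vep_n-\vep_{n+1})
\]
lies in the left side of (\ref{e3}). It does not lie in the right side, because
the function $\sum c_i\vep_i\mapsto c_1+\cdots+c_{n-1}-c_n$ is non-negative on
$\Delta_n^+$. Thus the slice formula of \cite[Lemma 3]{DP} fails for every
$n\geq2$.

\smallskip
{\bf Example 3.} Let $\Delta=A(\infty)$, with positive roots $\vep_i-\vep_j$ for
$i<j$. Let $\Delta_n$ consist of the roots whose two indices both lie in
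$\{1,\ldots,3n\}\cup\{3n+3\}$ or both lie in $\{3n+1,3n+2\}$. These non-standard sets
increase and exhaust $\Delta$. The vector
\[
(\vep_{3n}-\vep_{3n+1})+(\vep_{3n+2}-\vep_{3n+3})
=(\vep_{3n}-\vep_{3n+3})-(\vep_{3n+1}-\vep_{3n+2})
\]
violates (\ref{e3}) for every $n$.

\smallskip
Thus neither hypothesis of Proposition~\ref{P2}(ii) can be dropped. In both
examples Theorem~\ref{T2} holds with rule (B).

\begin{thebibliography}{DMP}

\bibitem[BL]{BL} D.~J. Britten and F.~W. Lemire, {\it Irreducible representations
of $A_n$ with a $1$-dimensional weight space}, Trans. Amer. Math. Soc.
{\bf 273} (1982), 509--540.

\bibitem[Ca]{Ca} L.~Calixto, {\it On the structure of simple bounded weight
modules of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$},
arXiv:1807.03549.

\bibitem[D]{D} L.~E. Dickson, {\it Finiteness of the odd perfect and primitive
abundant numbers with $n$ distinct prime factors}, Amer. J. Math. {\bf 35}
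(1913), 413--422.

\bibitem[DMP]{DMP} I.~Dimitrov, O.~Mathieu and I.~Penkov, {\it On the structure of
weight modules}, Trans. Amer. Math. Soc. {\bf 352} (2000), 2857--2869; erratum,
ibid. {\bf 356} (2004), 3403--3404.

\bibitem[DP]{DP} I.~Dimitrov and I.~Penkov, {\it Weight modules of direct limit
Lie algebras}, Internat. Math. Res. Notices (1999), no.~5, 223--249;
arXiv:math/9808045.

\bibitem[Fe]{Fe} S.~Fernando, {\it Lie algebra modules with finite dimensional
weight spaces I}, Trans. Amer. Math. Soc. {\bf 322} (1990), 757--781.

\bibitem[Fu]{Fu} V.~Futorny, {\it The weight representations of semisimple
finite-dimensional Lie algebras}, Ph.D. thesis, Kiev University, 1987.

\bibitem[GP]{GP} D.~Grantcharov and I.~Penkov, {\it Simple bounded weight modules
of $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$},
arXiv:1807.01899.

\bibitem[H]{H} J.~E. Humphreys, {\it Introduction to Lie algebras and
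representation theory}, Springer, 1972.

\bibitem[K]{K} V.~Kac, {\it Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[Kh]{Kh} A.~Khare, {\it Faces and maximizer subsets of highest weight
modules}, arXiv:1301.1140.

\bibitem[LN]{LN} O.~Loos and E.~Neher, {\it Locally finite root systems}, Mem.
Amer. Math. Soc. {\bf 171} (2004), no.~811.

\bibitem[PS]{PS} I.~Penkov and V.~Serganova, {\it The support of an irreducible
Lie algebra representation}, J. Algebra {\bf 209} (1998), 129--142.

\bibitem[T]{T} G.~Krishna Teja, {\it Moving between weights of weight modules},
arXiv:2012.07775.

\end{thebibliography}

\end{document}
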